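\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Higher order nonlinear Schr\"odinger equation]{A short proof of well-posedness and exponential decay for the higher order nonlinear Schr\"odinger equation with quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Faminskii's theorem on existence, uniqueness and large-time decay of weak solutions to a damped higher order nonlinear Schr\"odinger equation on the real axis. The decay is derived directly from an elementary Carleman inequality, which applies to solutions that are only square integrable. No $H^1$ theory, asymptotics of oscillatory integrals, internal regularity or unique continuation theorem is needed.
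\end{abstract}

\maketitle

\section{Introduction. Notation. Description of the main result}\label{S1}

The dispersive terms of the nonlinear Schr\"odinger equation and of the Korteweg--de~Vries equation (KdV) appear together in the higher order nonlinear Schr\"odinger equation
$$
iu_t+au_{xx}+ibu_x+iu_{xxx}+\lambda|u|^pu+i\beta(|u|^pu)_x=0,
$$
which arises in the description of very short pulses in optical fibers \cite{HK}. For $p=2$ the nonlinearity is smooth, and the initial value problem was studied in Sobolev spaces in \cite{Laurey,Staf}. Non-smooth powers were treated on a bounded interval in \cite{CCFSV} and on a half-line in \cite{F24}.

This article concerns the case $p=1$ with a damping term on the whole line:
\begin{gather}\label{1.1}
iu_t+au_{xx}+ibu_x+iu_{xxx}+\lambda|u|u+i\beta(|u|u)_x+id(x)u=0,\\
\label{1.2}
u(0,x)=u_0(x),\quad x\in\mathbb R,
\end{gather}
where $u$ takes complex values and $a,b,\lambda,\beta\in\mathbb R$. Faminskii \cite{F23} proved that this problem is globally and uniquely solvable in an $L_2$ space with a power weight at $+\infty$, and that solutions of any size decay exponentially if the damping acts near infinity. Earlier results of these two kinds for KdV are in \cite{KF} and \cite{CDFN}, respectively.

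In \cite{F23} existence is reached through an $H^1$ theory, which uses Strichartz and maximal function estimates, a smoothing of $|u|$ and the energy identity. Uniqueness rests on pointwise bounds for an oscillatory integral of Airy type. The decay is proved by contradiction, with the help of three theorems on internal regularity and the unique continuation theorem of \cite{Sh}.

We prove the same theorem without these tools. The main change is in the decay. We use a Carleman inequality which gains two derivatives, so that it can be applied to the weak solution itself, with $|u|$ regarded as a potential bounded in $L_2$. It bounds the time integral of the squared $L_2$ norm directly. The inequality is a variant of H\"ormander's estimate of $P'(D)$ by $P(D)$ on compactly supported functions \cite{H}, and we derive it from the simplest form of the uncertainty principle (cf.\ \cite{DS}). Carleman inequalities with linear weights were applied to KdV in \cite{KPV}.

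For uniqueness we keep the Duhamel scheme of \cite{KF,F23} (see also \cite{GT}), but obtain the kernel estimate from Plancherel's theorem. Here we use Kato's observation \cite{K} that the weight $e^{\mu x}$ makes the linear flow parabolic, and let $\mu$ depend on the position of the source. For existence we work in $L_2$ from the start, by the classical combination of parabolic regularization \cite{T} and local smoothing \cite{K,KF}.

We follow the notation of \cite{F23}. Function spaces and integrals refer to $\mathbb R$ unless a domain is shown, $\|\cdot\|$ is the norm of $L_2$, and $\widehat\varphi(\xi)=\int e^{-ix\xi}\varphi\,dx$. Put $\Pi_T=(0,T)\times\mathbb R$, $x_+=\max(x,0)$ and
$$
L_q^{3/4}=\{\varphi:(1+x_+)^{3/4}\varphi\in L_q\}.
$$
The symbol $C_w$ indicates weak continuity, and $C_b^3$ consists of the functions with bounded continuous derivatives of orders $0,\dots,3$. Constants may depend on $a,b,\lambda,\beta,d$ without mention.

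\begin{definition}\label{D1.1}
Let $u_0\in L_2$, $d\in L_\infty$. A weak solution of \eqref{1.1}, \eqref{1.2} in $\Pi_T$ is a function $u\in L_\infty(0,T;L_2)$ such that
\begin{multline}\label{1.3}
\iint_{\Pi_T}\bigl[u(i\phi_t-a\phi_{xx}+ib\phi_x+i\phi_{xxx}-id\phi)+|u|u(i\beta\phi_x-\lambda\phi)\bigr]\,dxdt\\
+i\int u_0\phi(0,x)\,dx=0
\end{multline}
whenever $\phi\in C^1([0,T];L_2)\cap C([0,T];H^3)$ vanishes at $t=T$.\footnote{The factor $i$ in the last term, which \eqref{1.2} requires, is omitted in the arXiv version of \cite{F23}. Omitting it replaces $u_0$ by $-iu_0$ and has no effect on Theorem~\ref{T1.1}.}
\end{definition}

\begin{definition}\label{D1.2}
Condition~A means that $d\geq0$ on $\mathbb R$ and that $d(x)\geq d_0$ for $|x|\geq R_0$, with some $d_0,R_0>0$.
\end{definition}

\begin{theorem}[Faminskii \cite{F23}]\label{T1.1}
If $u_0\in L_2^{3/4}$ and $d\in L_\infty$, then for every $T>0$ problem \eqref{1.1}, \eqref{1.2} has exactly one weak solution $u\in C_w([0,T];L_2^{3/4})$. Under Condition~A there are a constant $\gamma>0$, independent of $M$, and constants $c(M)>0$, $M>0$, such that $\|u_0\|\leq M$ implies
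\begin{equation}\label{1.4}
\|u(t)\|^2\leq c(M)e^{-\gamma t}\quad\forall\,t\geq0.
\end{equation}
\end{theorem}

Set
\begin{gather*}
\mathcal A=\partial_x^3-ia\partial_x^2+b\partial_x,\qquad P(\zeta)=\zeta^3-a\zeta^2-b\zeta,\\
N(u)=i\lambda|u|u-\beta(|u|u)_x-du.
\end{gather*}
The symbol of $\mathcal A$ is $-iP(\xi)$, and \eqref{1.1} takes the form
\begin{equation}\label{1.5}
u_t+\mathcal Au=N(u).
\end{equation}
We shall use the embedding $L_1\subset H^{-1}$ and the inequality
\begin{equation}\label{1.6}
\bigl||u|u-|v|v\bigr|\leq(|u|+|v|)|u-v|.
\end{equation}

\begin{remark}\label{R1.1}
Suppose that $u\in L_\infty(0,T;L_2)$ satisfies \eqref{1.5} in the sense of distributions. Then $u_t\in L_\infty(0,T;H^{-3})$, so $u$ has a representative which is Lipschitz from $[0,T]$ to $H^{-3}$, and we always choose it. It belongs to $C_w([0,T];L_2)$, and to $C_w([0,T];L_2^{3/4})$ if $u\in L_\infty(0,T;L_2^{3/4})$. Mollifying $\phi$ in $x$ and integrating by parts in $t$, one obtains \eqref{1.3} with $u(0)$ in place of $u_0$. Thus the weak solutions are exactly the distributional solutions of \eqref{1.5} in $L_\infty(0,T;L_2)$ with $u(0)=u_0$.
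\end{remark}

Three linear lemmas are proved in Section~\ref{S2}. They give, in turn, existence in Section~\ref{S3}, uniqueness in Section~\ref{S4} and decay in Section~\ref{S5}.

\section{Auxiliary linear problems}\label{S2}

We begin with the viscous problem
\begin{equation}\label{2.1}
u_t+\mathcal Au-\nu u_{xx}=f,\qquad u(0)=u_0,
\end{equation}
in the space $X_T=C([0,T];L_2)\cap L_2(0,T;H^1)$.

\begin{lemma}\label{L2.1}
Let $\nu,T\in(0,1]$, $u_0\in L_2$, $f\in L_2(0,T;H^{-1})$. Then \eqref{2.1} has a unique solution $u\in X_T$, and
\begin{equation}\label{2.2}
\|u\|_{X_T}\leq c(\nu)\bigl(\|u_0\|+\|f\|_{L_2(0,T;H^{-1})}\bigr).
\end{equation}
For real $\psi\in C_b^3$ the function $\int|u|^2\psi\,dx$ is absolutely continuous in $t$, and
\begin{multline}\label{2.3}
\frac d{dt}\int|u|^2\psi\,dx+\int|u_x|^2(3\psi'+2\nu\psi)\,dx\\
=\int|u|^2(\psi'''+\nu\psi''+b\psi')\,dx+2a\Im\int u_x\bar u\psi'\,dx+2\Re\langle f,\bar u\psi\rangle.
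\end{multline}
\end{lemma}

\begin{proof}
The Fourier transform in $x$ gives uniqueness and, for smooth compactly supported data, a smooth solution with values in the Schwartz space. For this solution, multiply \eqref{2.1} by $2\bar u\psi$, take the real part and integrate by parts to get \eqref{2.3}. The choice $\psi\equiv1$, the bound
$2|\langle f,\bar u\rangle|\leq\nu\|u\|_{H^1}^2+\nu^{-1}\|f\|_{H^{-1}}^2$
and Gronwall's lemma give \eqref{2.2}. By density, existence, \eqref{2.2} and the time-integrated form of \eqref{2.3} extend to all data.
\end{proof}

Next let $S(t)=e^{-t\mathcal A}$ be the Fourier multiplier with symbol $e^{itP(\xi)}$, which is unitary in every $H^s$. Put
$$
\omega(x)=\min(1,e^x).
$$

\begin{lemma}\label{L2.2}
If $0<t\leq T$, $f\in L_2$, $h\in L_1^{3/4}$ and $j\in\{0,1\}$, then
\begin{gather}\label{2.4}
\|\omega S(t)f\|\leq c(T)\|\omega f\|,\\
\label{2.5}
\|\omega\,\partial_x^jS(t)h\|\leq c(T)\,t^{-3/4}\int\omega(y)(1+y_+)^{3/4}|h(y)|\,dy.
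\end{gather}
\end{lemma}

\begin{proof}
Since $\Im P(\xi+i\mu)=\mu(3\xi^2-2a\xi-b-\mu^2)$, we have
\begin{equation}\label{2.6}
\bigl|e^{itP(\xi+i\mu)}\bigr|\leq c(T)e^{-\mu t\xi^2},\qquad0\leq\mu\leq1.
\end{equation}
If $\varphi\in C_0^\infty$, then $\widehat\varphi$ is entire and decreases rapidly in horizontal strips. Cauchy's theorem therefore gives
\begin{equation}\label{2.7}
S(t)\varphi(x)=\frac1{2\pi}\int_{\Im\zeta=\mu}e^{ix\zeta+itP(\zeta)}\widehat\varphi(\zeta)\,d\zeta,\qquad 0\leq\mu\leq1.
\end{equation}
Taking $\mu=1$ and using Plancherel's theorem, we get $\|e^xS(t)\varphi\|\leq c\|e^x\varphi\|$. By density this holds whenever $\varphi,e^x\varphi\in L_2$. Hence
$$
\|\omega S(t)f\|\leq\|S(t)(f\mathbf 1_{x>0})\|+\|e^xS(t)(f\mathbf 1_{x<0})\|\leq c\|\omega f\|.
$$

By \eqref{2.7} and Fubini's theorem, $S(t)\varphi=G(t,\cdot)*\varphi$ for $\varphi\in C_0^\infty$, where
$$
G(t,x)=\frac1{2\pi}\int_{\Im\zeta=\mu}e^{ix\zeta+itP(\zeta)}\,d\zeta .
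$$
By \eqref{2.6} and Cauchy's theorem, $G$ does not depend on $\mu\in(0,1]$. Plancherel's theorem yields
$$
\|e^{\mu x}\partial_x^jG(t,\cdot)\|^2\leq c\int(1+\xi^2)e^{-2\mu t\xi^2}\,d\xi\leq c(T)(\mu t)^{-3/2}.
$$
Given $y\in\mathbb R$, choose $\mu=(1+y_+)^{-1}$. Then $\omega(x)\leq e^{\mu x}$ for all $x$, and $e^{\mu y}\leq e\,\omega(y)$. Thus $\omega(x)\leq e\,\omega(y)e^{\mu(x-y)}$, and so
$$
\|\omega\,\partial_x^jG(t,\cdot-y)\|\leq c(T)\,t^{-3/4}\omega(y)(1+y_+)^{3/4}.
$$
Minkowski's inequality gives \eqref{2.5} for $h\in C_0^\infty$. The general case follows because $C_0^\infty$ is dense in $L_1^{3/4}\subset H^{-1}$.
\end{proof}

The last lemma is the Carleman inequality.

\begin{lemma}\label{L2.3}
Let $z\in L_2(\mathbb R^2)$, $f_0,f_1\in L_2(\mathbb R;L_1)$ and $f_2\in L_2(\mathbb R;H^{-2})$ be supported in a strip $\{(t,x):|x|\leq R\}$, and let
$$
z_t+\mathcal Az=f_0+\partial_xf_1+f_2\quad\text{in }\mathbb R^2.
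$$
Then for every $\mu\geq1+|a|+|b|$, with an absolute constant $c_*$,
\begin{equation}\label{2.8}
\|e^{\mu x}z\|_{L_2(\mathbb R^2)}\leq c_*R\Bigl(\frac1{\sqrt\mu}\sum_{j=0}^1\|e^{\mu x}f_j\|_{L_2(\mathbb R;L_1)}+\|e^{\mu x}f_2\|_{L_2(\mathbb R;H^{-2})}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(\tau,\xi)$ and $F_j(\tau,\xi)$ be the Fourier transforms of $e^{\mu x}z$ and $e^{\mu x}f_j$ in both variables. They are locally square integrable. With $\zeta=\xi+i\mu$ the equation becomes
\begin{equation}\label{2.9}
i\bigl(\tau-P(\zeta)\bigr)Z=F_0+i\zeta F_1+F_2.
\end{equation}

Fix $\tau$, and let $\zeta_1,\zeta_2,\zeta_3$ be the roots of $P-\tau$, counted with multiplicity. The set
$$
B=\{\xi\in\mathbb R:\ |\zeta-\zeta_k|<1/(4R)\text{ for some }k\}
$$
has measure at most $3/(2R)$. Since $|\zeta|\geq1+|a|+|b|$, we have $|P'(\zeta)|\geq|\zeta|^2$. Hence for $\xi\notin B$
\begin{equation}\label{2.10}
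|\zeta|^2\leq|P'(\zeta)|=|P(\zeta)-\tau|\,\Bigl|\sum_{k=1}^3\frac1{\zeta-\zeta_k}\Bigr|\leq12R\,|P(\zeta)-\tau|.
\end{equation}
For a.e.\ $\tau$ the function $Z(\tau,\cdot)$ is the Fourier transform of an $L_2$ function supported in $[-R,R]$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\sup_\xi|Z|^2\leq\frac R\pi\int|Z|^2\,d\xi$. So $B$ carries at most the fraction $3/(2\pi)<1/2$ of this integral, and \eqref{2.10} gives
$$
\int|Z|^2\,d\xi\leq2\int_{\mathbb R\setminus B}|Z|^2\,d\xi\leq2(12R)^2\int\frac{|P(\zeta)-\tau|^2}{|\zeta|^4}|Z|^2\,d\xi.
$$
Integrate in $\tau$ and use \eqref{2.9} and $|\zeta|\geq1$:
$$
\|Z\|_{L_2(\mathbb R^2)}\leq17R\bigl(\|F_0/\zeta\|_{L_2(\mathbb R^2)}+\|F_1/\zeta\|_{L_2(\mathbb R^2)}+\|F_2/\zeta^2\|_{L_2(\mathbb R^2)}\bigr).
$$
As $|\zeta|^2\geq1+\xi^2$, the last norm is at most $c\|e^{\mu x}f_2\|_{L_2(\mathbb R;H^{-2})}$. For $j=0,1$ and a.e.\ $\xi$, Plancherel's theorem in $t$ gives
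$$
\int|F_j(\tau,\xi)|^2\,d\tau\leq2\pi\|e^{\mu x}f_j\|^2_{L_2(\mathbb R;L_1)}.
$$
Since $\int|\zeta|^{-2}\,d\xi=\pi/\mu$, inequality \eqref{2.8} follows.
\end{proof}

\section{Existence}\label{S3}

\begin{theorem}\label{T3.1}
Let $u_0\in L_2^{3/4}$, $d\in L_\infty$, $T>0$. Then problem \eqref{1.1}, \eqref{1.2} has a weak solution $u\in C_w([0,T];L_2^{3/4})$ which, in the case $d\geq0$, satisfies
\begin{equation}\label{3.1}
\|u(t)\|^2+2\int_0^t\|\sqrt d\,u(\tau)\|^2\,d\tau\leq\|u_0\|^2,\qquad0\leq t\leq T.
\end{equation}
\end{theorem}

\begin{proof}
For $\nu\in(0,1]$ consider the problem
\begin{equation}\label{3.2}
u_t+\mathcal Au-\nu u_{xx}=N(u),\qquad u(0)=u_0.
\end{equation}
By \eqref{1.6},
$$
\|N(u)-N(v)\|_{H^{-1}}\leq c(\|u\|+\|v\|)\|u-v\|_{L_\infty}+c\|u-v\|.
$$
Since $\|\varphi\|^2_{L_\infty}\leq\|\varphi\|\,\|\varphi'\|$, it follows for $t_0\leq1$ that
$$
\|N(u)-N(v)\|_{L_2(0,t_0;H^{-1})}\leq ct_0^{1/4}\bigl(1+\|u\|_{X_{t_0}}+\|v\|_{X_{t_0}}\bigr)\|u-v\|_{X_{t_0}}.
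$$
Also $N(0)=0$. By \eqref{2.2}, the map sending $v$ to the solution of \eqref{2.1} with $f=N(v)$ is thus a contraction of the ball $\|v\|_{X_{t_0}}\leq2c(\nu)\|u_0\|$, for some $t_0$ depending only on $\nu$ and an upper bound for $\|u_0\|$. Its fixed point $u=u_\nu$ solves \eqref{3.2}.

For $u\in H^1$ one has $(|u|^3)_x=3|u|\Re(u\bar u_x)$, so the last term of \eqref{2.3} is
\begin{equation}\label{3.3}
2\Re\langle N(u),\bar u\psi\rangle=\frac{4\beta}3\int|u|^3\psi'\,dx-2\Re\int d|u|^2\psi\,dx.
\end{equation}
With $\psi\equiv1$ we obtain
\begin{equation}\label{3.4}
\frac d{dt}\|u_\nu\|^2+2\Re\int d|u_\nu|^2\,dx\leq0.
\end{equation}
Hence $\|u_\nu(t)\|\leq e^{t\|d\|_{L_\infty}}\|u_0\|$, and $u_\nu$ extends to $[0,T]$ in finitely many steps.

From now on constants may depend on $T$ and $u_0$, but not on $\nu$. Put
$$
\ell(x)=\ln(e+e^x),\qquad\psi_\nu=\bigl(\nu+\ell^{-3/2}\bigr)^{-1}.
$$
The function $\ell\geq1$ is comparable to $1+x_+$, its derivatives are bounded, and $\ell'>0$. Therefore
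$$
0<\psi_\nu\leq1/\nu,\qquad\psi_\nu'\geq\psi_1'>0,\qquad|\psi_\nu^{(j)}|\leq c\psi_\nu\quad(j=1,2,3),
$$
and $\psi_\nu$ increases to $\ell^{3/2}$ as $\nu\downarrow0$. For $u=u_\nu$, $\psi=\psi_\nu$ let $E=\int|u|^2\psi\,dx$ and $D=\int|u_x|^2\psi'\,dx$. Then
$$
\sup_x|u|^2\psi'\leq\int\bigl(2|uu_x|\psi'+|u|^2|\psi''|\bigr)\,dx\leq D+cE,
$$
and consequently
$$
\int|u|^3\psi'\,dx\leq\|u\|\,\|u\sqrt{\psi'}\|\,\sup_x|u|\sqrt{\psi'}\leq cE^{1/2}(D+E)^{1/2}.
$$
The same bound holds for the other terms on the right-hand sides of \eqref{2.3} and \eqref{3.3}. Young's inequality now gives $E'+D\leq cE$. Since $E(0)\leq\int|u_0|^2\ell^{3/2}\,dx$, we conclude that
\begin{equation}\label{3.5}
\sup_{0\leq t\leq T}\int|u_\nu|^2\psi_\nu\,dx+\iint_{\Pi_T}|\partial_xu_\nu|^2\psi_1'\,dxdt\leq c.
\end{equation}

Thus the family $u_\nu$ is bounded in $C([0,T];L_2)$, and in $L_2(0,T;H^1(I))$ for every bounded interval $I$. By \eqref{3.2} it is uniformly Lipschitz from $[0,T]$ to $H^{-3}$. The Arzel\`a--Ascoli theorem provides a sequence $\nu\to0$ along which $u_\nu(t)\rightharpoonup u(t)$ in $L_2$ for every $t$. The limit is Lipschitz with values in $H^{-3}$, and $u(0)=u_0$. The Aubin--Lions lemma \cite{Sim} states that a bounded subset of $L_2(0,T;H^1(I))$ with time derivatives bounded in $L_2(0,T;H^{-3}(I))$ is precompact in $L_2((0,T)\times I)$. So $u_\nu\to u$ in the latter space, and $|u_\nu|u_\nu\to|u|u$ in $L_1((0,T)\times I)$ by \eqref{1.6}. Hence $u$ satisfies \eqref{1.5}.

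For fixed $\delta\in(0,1]$, estimate \eqref{3.5} and weak lower semicontinuity give $\int|u(t)|^2\psi_\delta\,dx\leq c$. Letting $\delta\to0$, we see that $u$ is bounded in $L_2^{3/4}$. By Remark~\ref{R1.1} it is a weak solution in $C_w([0,T];L_2^{3/4})$. If $d\geq0$, integrate \eqref{3.4} and use weak lower semicontinuity and Fatou's lemma to get \eqref{3.1}.
\end{proof}

\section{Uniqueness and continuous dependence}\label{S4}

\begin{theorem}\label{T4.1}
Let $d\in L_\infty$, and let $u,v$ be weak solutions in $\Pi_T$ with initial functions $u_0,v_0$, whose norms in $L_\infty(0,T;L_2^{3/4})$ do not exceed $K$. Then
$$
\sup_{0\leq t\leq T}\|\omega(u(t)-v(t))\|\leq c(T,K)\|\omega(u_0-v_0)\|.
$$
In particular, $u=v$ if $u_0=v_0$.
\end{theorem}

\begin{proof}
Put $w=u-v$, $h=|u|u-|v|v$ and $m(t)=\|\omega w(t)\|$. The function $m$ is bounded. By \eqref{1.6} and the Cauchy--Schwarz inequality, $h(t)\in L_1^{3/4}$ and
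$$
\int\omega(y)(1+y_+)^{3/4}|h(t,y)|\,dy\leq2Km(t).
$$
Equation \eqref{1.5} gives Duhamel's formula in $H^{-2}$:
$$
w(t)=S(t)w(0)+\int_0^tS(t-s)\bigl(i\lambda h-\beta h_x-dw\bigr)(s)\,ds.
$$
Lemma~\ref{L2.2} now shows that, with $c=c(T,K)$,
$$
m(t)\leq cm(0)+c\int_0^t(t-s)^{-3/4}m(s)\,ds.
$$
Choose $\sigma>0$ with $c\int_0^\infty s^{-3/4}e^{-\sigma s}\,ds\leq1/2$. Then $m_*=\sup_{[0,T]}e^{-\sigma t}m(t)$ satisfies $m_*\leq cm(0)+m_*/2$, so $m(t)\leq2ce^{\sigma T}m(0)$.
\end{proof}

\section{Large-time decay}\label{S5}

We bound the time integral of $\|u(t)\|^2$ by a multiple of $\|u_0\|^2$, uniformly in the length of the time interval. As in Datko's theorem on semigroups \cite{D}, this forces exponential decay.

\begin{lemma}\label{L5.1}
Let $d\in L_\infty$ satisfy Condition~A. For every $M>0$ there is $T_M>0$ with the following property. If $u$ is a weak solution in every strip $\Pi_T$, $\|u_0\|\leq M$ and
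\begin{equation}\label{5.1}
\|u(t)\|^2+2\int_s^t\|\sqrt d\,u(\tau)\|^2\,d\tau\leq\|u(s)\|^2,\qquad0\leq s\leq t,
\end{equation}
then $\|u(T_M)\|^2\leq\frac12\|u_0\|^2$.
\end{lemma}

\begin{proof}
Let $T>2$. No constant in this proof depends on $T$ or $u$. Put $R=R_0+1$ and fix $\chi\in C_0^\infty(-R,R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-R_0,R_0]$. Let
$$
\theta(t)=\bigl(\min(t,1,T-t)\bigr)_+,\qquad z(t,x)=\theta(t)\chi(x)u(t,x),
$$
with $z=0$ for $t\notin[0,T]$. By \eqref{1.5} and Remark~\ref{R1.1},
\begin{equation}\label{5.2}
z_t+\mathcal Az=i\lambda|u|z-\beta(|u|z)_x+g\quad\text{in }\mathbb R^2,
\end{equation}
where
\begin{gather*}
g=\theta'\chi u+\theta\bigl([\mathcal A,\chi]u+\beta\chi'|u|u-\chi du\bigr),\\
[\mathcal A,\chi]u=3(\chi'u)_{xx}-\bigl((3\chi''+2ia\chi')u\bigr)_x+(\chi'''+ia\chi''+b\chi')u.
\end{gather*}
Condition~A and the boundedness of $d$ give $|\chi'|+|\chi''|+|\chi'''|+d\leq c\sqrt d$. Since $\|u(t)\|\leq M$ and $L_1\subset H^{-2}$, it follows that
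$$
\|g(t)\|_{H^{-2}}\leq|\theta'(t)|\,\|u(t)\|+c(1+M)\|\sqrt d\,u(t)\|,\qquad0<t<T.
$$
By \eqref{5.1} and the equality $\int|\theta'|^2\,dt=2$,
\begin{equation}\label{5.3}
\|g\|_{L_2(\mathbb R;H^{-2})}\leq c(1+M)\|u_0\|.
\end{equation}

Apply Lemma~\ref{L2.3} to \eqref{5.2} with $f_0=i\lambda|u|z$, $f_1=-\beta|u|z$, $f_2=g$. The Cauchy--Schwarz inequality gives $\bigl\|e^{\mu x}|u|z\bigr\|_{L_1}\leq M\|e^{\mu x}z\|$ at each time, so
$$
\|e^{\mu x}z\|_{L_2(\mathbb R^2)}\leq\frac{c_*R(|\lambda|+|\beta|)M}{\sqrt\mu}\|e^{\mu x}z\|_{L_2(\mathbb R^2)}+c_*R\|e^{\mu x}g\|_{L_2(\mathbb R;H^{-2})}.
$$
Fix
$$
\mu=1+|a|+|b|+\bigl(2c_*R(|\lambda|+|\beta|)M\bigr)^2.
$$
The left-hand side is finite, and the first term on the right is at most half of it. Near the strip $|x|\leq R$, which contains the supports of $z$ and $g$, the functions $e^{\pm\mu x}$ agree with functions from $C_0^\infty(\mathbb R)$, and these are multipliers in $L_2$ and $H^{-2}$. Hence \eqref{5.3} yields $\|z\|^2_{L_2(\mathbb R^2)}\leq c_1(M)\|u_0\|^2$.

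Finally, $u=z$ on $[1,T-1]\times[-R_0,R_0]$, while $d\geq d_0$ for $|x|\geq R_0$. By \eqref{5.1},
\begin{multline*}
(T-2)\|u(T)\|^2\leq\int_1^{T-1}\|u(t)\|^2\,dt\\
\leq\|z\|^2_{L_2(\mathbb R^2)}+\frac1{d_0}\int_0^T\|\sqrt d\,u(t)\|^2\,dt\leq\Bigl(c_1(M)+\frac1{2d_0}\Bigr)\|u_0\|^2.
\end{multline*}
Take $T=T_M=2+2c_1(M)+1/d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Theorems~\ref{T3.1} and~\ref{T4.1} give existence and uniqueness in every strip, and hence a single solution $u$ defined for all $t\geq0$.

Assume Condition~A and $\|u_0\|\leq M$. For each $s\geq0$ the function $u(s+\cdot)$ is, by Remark~\ref{R1.1}, a weak solution with initial function $u(s)\in L_2^{3/4}$. By uniqueness it coincides with the solution from Theorem~\ref{T3.1}, so \eqref{3.1} implies \eqref{5.1}. In particular, $\|u(t)\|$ does not increase. Applying Lemma~\ref{L5.1} with the initial times $0,T_M,2T_M,\dots$, we find that
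\begin{equation}\label{5.4}
\|u(t)\|^2\leq2^{1-t/T_M}\|u_0\|^2,\qquad t\geq0.
\end{equation}

To make the rate independent of $M$ we wait, as in \cite{F23}, until the solution enters the unit ball. By \eqref{5.4}, $\|u(t_M)\|\leq1$ for $t_M=T_M\log_2(2+2M^2)$. Estimate \eqref{5.4} with $M=1$, applied to $u(t_M+\cdot)$, gives
$$
\|u(t)\|^2\leq2^{1-(t-t_M)/T_1}\|u_0\|^2
$$
for $t\geq t_M$. For $t<t_M$ this holds because $\|u(t)\|\leq\|u_0\|$. Thus \eqref{1.4} is true with $\gamma=T_1^{-1}\ln2$ and $c(M)=2M^2e^{\gamma t_M}$.
\end{proof}

\end{document}
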